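\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ann}{\mathrm{ann}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\NN}{\mathbb N}
\newcommand{\MM}{\mathcal M}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{Faith's conjecture for Borel rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a left perfect, right self-injective ring is quasi-Frobenius whenever its addition and multiplication are Borel (Theorem~\ref{borel}). Thus Faith's conjecture has no Borel counterexample, whatever the residue division rings may be. For arbitrary rings whose ideals are countably generated on the right, we find two ring-theoretic conditions that a counterexample must satisfy (Theorem~\ref{algebraic}). These settle the conjecture for such rings when the residue division rings are existentially closed, and in several other cases.
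\end{abstract}

\section{Introduction}

Let $R$ be a ring with Jacobson radical $J$. It is \textit{quasi-Frobenius} (QF) if it is right artinian and right self-injective, in which case it has both properties on the left as well. It is \textit{semiprimary} if $J$ is nilpotent and $R/J$ is semisimple. When $R/J$ is semisimple, we call the division rings in its Wedderburn decomposition the \textit{residue division rings} of $R$.

Murray \cite{murray} proved that the Nakayama automorphism and the dual bimodule of a Frobenius algebra do not depend on the ground field, as part of the program of freeing the theory from linear algebra. Can the finiteness hypothesis be removed along with the field? Does a ring that is its own dual on one side already have finite length? Osofsky \cite{osofsky} proved that a perfect ring which is self-injective on both sides is QF. \textit{Faith's conjecture} says that one side suffices. It is open even for semiprimary rings; see the survey \cite{fh} and the recent paper \cite{pd}.

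The natural approach is to count dimensions, since an infinite-dimensional vector space is smaller than its dual. But the layers of $R$ are bimodules over division rings. The count shows that the dual is large on the left, and one needs to know that it is large on the right. Published results get around this by restricting the size of the residue division rings, or by assuming finiteness somewhere else. Koike \cite{koike} treats semiprimary rings with $R/J$ countable. Iovanov \cite{iovanov} treats those whose simple modules are countably generated over a central subring, and algebras over a field whose cardinality exceeds $\dim R/J$. Herbera and Shamsuddin \cite{hs} treat perfect right self-injective rings in which $J$ is countably generated on the \textit{left}.

We will use the completeness of the dual as well as its size. Call $R$ a \textit{Borel ring} if its underlying set is a standard Borel space on which addition and multiplication are Borel maps. Every Borel subring of a separable, completely metrizable topological ring is of this kind. Our main result is Faith's conjecture for left perfect, right self-injective Borel rings. It has no hypothesis on centers, on the algebraic structure of the residue division rings, or on numbers of generators.

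We then drop the Borel hypothesis and assume that ideals are countably generated on the right. Here we show that a counterexample has residue division rings $A$ and $B$ such that $A\otimes B\op$ has few idempotents, while $B$ is the sum of the images of finitely many inner derivations. The first condition excludes existentially closed division rings. The second excludes division rings with a trace. We do not settle the conjecture in general.

The comparison of $J/J^2$ with the second socle goes back to Osofsky \cite{osofsky}. Our cardinality estimates are close to those of \cite{koike} and \cite{iovanov}. Ara, Nicholson and Yousif \cite{any} translated the conjecture, for a class of local rings with $J^3=0$, into a topological problem about a bimodule over a division ring, and we follow that point of view. The infinite sums in Section~\ref{idem} adapt an argument of Chase \cite{chase}.

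\section{The dual of the radical}

In this section we extract from a possible counterexample a bimodule that is small on the right and is a full direct product on the left.

Dimensions are right dimensions unless we say otherwise. If $A$ and $B$ are division rings and $M$ is a $(B,A)$-bimodule, then $M^*:=\Hom_A(M_A,A_A)$ is an $(A,B)$-bimodule under $(afb)(x)=af(bx)$. We use the Erd\H{o}s--Kaplansky Theorem \cite[Chapter IX]{jacobson}: for a division ring $D$ and an infinite set $I$, the space $D^I$ has dimension $|D|^{|I|}$ on either side.

\begin{lemma}\label{acc}
If $\dim M^*<|B|$, then $M$ has the ascending chain condition on subbimodules. If $M$ and $M^*$ both have this condition, then $M$ has finite length as a bimodule.
\end{lemma}

\textit{Proof}.
Suppose $0=M_0\subsetneq M_1\subsetneq\cdots$ are subbimodules. Then $M^*$ maps onto $\varprojlim M_n^*$, which is isomorphic as a right $B$-space to $\prod_n(M_{n+1}/M_n)^*$. This product contains a copy of $B^\NN$, so $\dim M^*\geq|B|$. For the second statement, taking annihilators turns a strictly descending chain in $M$ into a strictly ascending chain in $M^*$.
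\qed

A ring is \textit{right PF} if it is semiperfect and right self-injective and its right socle is essential. Every left perfect, right self-injective ring is right PF. We need the following facts from \cite{osofsky}; see also \cite{ny}. We write $\ell$ and $r$ for left and right annihilators.

\begin{theorem}[Osofsky]\label{known}
\mbox{}
\begin{description}
\item[1.] If $R$ is right PF, then $R_R$ is an injective cogenerator. In particular, $r(\ell(I))=I$ for every right ideal $I$.
\item[2.] If $R$ is left perfect and $J/J^2$ is finitely generated as a right module, then $R$ is right artinian.
\end{description}
\end{theorem}

So our goal is to show that $J/J^2$ is finitely generated when $R$ is right PF. All of our hypotheses pass to the basic ring $eRe$, and this conclusion is Morita invariant. We may therefore assume that $R$ is a basic right PF ring, with primitive orthogonal idempotents $e_i$ summing to $1$ and residue division rings $D_i=e_iRe_i/e_iJe_i$.

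Put $S=\ell(J)$ and $T=\ell(J^2)$, the first and second right socles. The modules $e_hR$ are the injective hulls of the distinct simple modules. So there is a permutation $h\mapsto j$ such that the homogeneous component of $S$ of type $e_jR/e_jJ$ is the simple socle of $e_hR$. Write it as $s_jR$, with $s_j=s_je_j$. Left multiplication gives a homomorphism $R\to\End(s_jR)=D_j$, which is onto by injectivity. It induces an isomorphism $\nu:D_h\to D_j$ defined by
\begin{equation}\label{nu}
cs_j=s_j\nu(c).
\end{equation}
These isomorphisms form an automorphism of $R/J$, which plays the part of the Nakayama automorphism. We also see that $\ell(S)=J$. Since $TJ\subseteq S$, we have $JT\subseteq S$ and hence $J^2T=0$. Thus $\ell$ takes ideals between $J^2$ and $J$ to ideals between $S$ and $T$, and vice versa.

For an $R/J$-bimodule $M$, let $M^\dagger=\Hom_R(M_R,R_R)$. If $M=e_iMe_j$, then $M^\dagger=\Hom_R(M,s_jR)$, and this is just $M^*$ once we identify $D_h$ with $D_j$ through $\nu$. If $M=I'/I$ for ideals $I\subseteq I'$, then injectivity gives $M^\dagger\simeq\ell(I)/\ell(I')$ as bimodules. Now set
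\[
\MM:=J/J^2\oplus T/S.
\]
Then $\MM^\dagger\simeq T/S\oplus J/\ell(T)$ is a quotient of $\MM$.

\begin{lemma}\label{factors}
The bimodule $\MM$ has finite length, and $\dagger$ permutes the isomorphism types of its composition factors. If an orbit of this permutation has a member of infinite dimension, and $\kappa$ is the largest dimension in the orbit, then the division rings acting on its members have cardinality greater than $\kappa$.
\end{lemma}

\textit{Proof}.
Take the equivalence relation on indices generated by $i\sim j$ when $e_i\MM e_j\neq0$ and by $h\sim j$ when $h\mapsto j$. Then $\MM$ is the direct sum of bimodules $\MM_c$, one for each class $c$, and $\MM_c^\dagger$ is a quotient of $\MM_c$.

Suppose the semisimple right module $\MM_c$ has infinite length $\lambda$. Some summand $N=e_i\MM_ce_j$ has dimension $\lambda$. Then $|N^\dagger|\geq2^\lambda$, although $N^\dagger$ has dimension at most $\lambda$ over $D_i$. Hence $|D_i|>\lambda$. Next let $N'=e_u\MM_ce_v$ be any nonzero summand, and suppose that one of $D_u,D_v$ has more than $\lambda$ elements. Then so do $N'$ and $N'^\dagger$. Their dimensions over $D_v$ and $D_u$ respectively are at most $\lambda$, so both division rings have more than $\lambda$ elements. It follows that $|D_u|>\lambda$ for all $u\in c$. This proves the last assertion. By Lemma~\ref{acc}, $\MM_c$ has the ascending chain condition. So does its quotient $\MM_c^\dagger$, and hence $\MM_c$ has finite length as a bimodule.

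The remaining $\MM_c$ have finite length already as right modules, so $\MM$ has finite length. A composition series of $\MM$ dualizes to a filtration of $\MM^\dagger$ with the same number of nonzero factors. As $\MM^\dagger$ is a quotient of $\MM$, these factors are simple and $\MM^\dagger\simeq\MM$. Now apply the Jordan--H\"older Theorem.
\qed

The dual of an infinite-dimensional factor might have finite right dimension. The next lemma deals with this possibility. For $U\subseteq Y$, we denote by $U^\perp$ the annihilator of $U$ in $Y^*$.

\begin{lemma}\label{key}
Suppose $J/J^2$ is not finitely generated as a right module. Choose an orbit with a member of infinite dimension, and let $\kappa$ be as in Lemma~\ref{factors}. Then there are residue division rings $A,B$ of cardinality greater than $\kappa$ and a $(B,A)$-bimodule $Y$ of finite length such that, with $Z=Y^*$:
\begin{description}
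\item[1.] $Y$, $Z$ and $Z^*$ have dimension at most $\kappa$.
\item[2.] For every finite-dimensional subspace $U\subseteq Y$, the right subspace of $Z$ spanned by $U^\perp$ is infinite-dimensional.
\end{description}
Moreover, up to the identifications $\nu$, the bimodule $Y$ is either a composition factor of $\MM$ or a tensor product of two of them.
\end{lemma}

\textit{Proof}.
Let $N$ be an infinite-dimensional member of the orbit, say an $(F,D)$-bimodule. Its neighbors in the orbit give simple $(D,F)$-bimodules $L$ and $P$ with $N=L^*$ and $P=N^*$.

If $L$ is infinite-dimensional, take $Y=L$. Otherwise, if $P$ is infinite-dimensional, take $Y=N$. In both cases $Y$ and $Z$ are simple and infinite-dimensional. Then $U^\perp$ is a nonzero left subspace of $Z$. Its right span is a nonzero subbimodule, hence all of $Z$.

Now suppose that $L$ and $P$ are both finite-dimensional over $F$. Take $A=B=D$ and $Y=L\otimes_FN$. Then
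\[
Z\simeq\Hom_F(L,P)\simeq P\otimes_FN,\qquad
Z^*\simeq\Hom_F(P,P)\simeq P\otimes_FP^*.
\]
This proves the first property, and Lemma~\ref{acc} shows that $Y$ has finite length. The pairing of $Z$ with $Y$ is
\begin{equation}\label{pairing}
(f\otimes y)(l\otimes x)=f(y(l)x)\qquad(f\in P,\ l\in L,\ x,y\in N).
\end{equation}
Choose finitely many tensors $l_s\otimes x_s$ whose span contains $U$, and take any independent $y_1,\dots,y_m\in N$. As $N$ is infinite-dimensional, some nonzero $f\in P$ kills all the vectors $y_t(l_s)x_s$. The elements $f\otimes y_t$ are then independent and lie in $U^\perp$. Since $m$ was arbitrary, the second property follows.
\qed

When $\kappa=\aleph_0$, we fix bases $w_1,w_2,\dots$ of $Y$ and $v_1,v_2,\dots$ of $Z$, and put
\[
H_n:=\{w_1,\dots,w_n\}^\perp,\qquad Z_n:=v_1B+\cdots+v_nB.
\]
The subgroups $H_n$ are a base at $0$ for the product topology on $Z\simeq A^\NN$, with $A$ discrete. So $Z$ is a completely metrizable group. It is the union of the $Z_n$, and by Lemma~\ref{key} no $Z_n$ contains an open subgroup. Both of our theorems come from this situation.

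\section{Borel rings}

To apply Lemma~\ref{key} to a Borel ring, we first need to know that $\kappa=\aleph_0$. The following dichotomy is of a known type (see \cite{miller}). We include a proof, modeled on Harrington's proof of Silver's Theorem.

We use these standard facts \cite{gao,hkl}. The Gandy--Harrington topology on $(\NN^\NN)^n$, generated by the $\Sigma^1_1$ sets, is a Baire topology finer than the usual one. The coordinate projections are continuous and open for these topologies. There is a dense $\Sigma^1_1$ set $\Omega\subseteq\NN^\NN$ on which the topology is Polish. Finally, the $\Delta^1_1$ sets have a $\Pi^1_1$ set of integer codes, on which membership is uniformly both $\Sigma^1_1$ and $\Pi^1_1$. All of this holds relative to any real parameter.

\begin{lemma}\label{dichotomy}
Let $X$ be a standard Borel space with a map onto a vector space $M$ over a division ring. Suppose that for every $n$ the set of $n$-tuples with linearly independent images is Borel. Then $\dim M\leq\aleph_0$ or $\dim M=2^{\aleph_0}$.
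\end{lemma}

\textit{Proof}.
We transfer the terms independent, rank and span from $M$ to $X$. We may take $X=\NN^\NN$ and, relative to a suitable parameter, assume that independence is $\Delta^1_1$ uniformly in $n$.

Let $E$ be a $\Sigma^1_1$ set of finite rank $n$. A point lies in its span iff it depends on some independent $n$-tuple from $E$, iff it depends on every such tuple. So the span is $\Delta^1_1$. Therefore the union $X_0$ of all $\Sigma^1_1$ sets of finite rank is also the union of all $\Delta^1_1$ sets of finite rank. Having finite rank is a $\Pi^1_1$ condition on a code, so $X_0$ is $\Pi^1_1$. If $X_0=X$, then $\dim M\leq\aleph_0$, since there are only countably many $\Sigma^1_1$ sets.

Otherwise $G=\Omega\setminus X_0$ is a nonempty Polish space in the Gandy--Harrington topology, and each of its nonempty $\Sigma^1_1$ subsets has infinite rank. We claim that the span $V$ of any $n$ points is meager in $G$. It is a Borel set, so if the claim fails, it is comeager in a nonempty $\Sigma^1_1$ set $E\subseteq G$. The independent $(n+1)$-tuples from $E$ form a nonempty $\Sigma^1_1$ set $E'$. Give $E'$ the Gandy--Harrington topology of $X^{n+1}$. The projections $E'\to E$ are continuous and open, so they pull meager sets back to meager sets. Hence some tuple in $E'$ has all its entries in $V$. This is impossible, since $V$ has rank at most $n$.

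In particular, $G$ has no isolated points. By the Kuratowski--Ulam Theorem and induction, the dependent $n$-tuples are meager in $G^n$ for every $n$. Mycielski's Theorem \cite[19.1]{kechris} now gives an independent Cantor set in $G$.
\qed

\begin{theorem}\label{borel}
If $R$ is a right PF Borel ring, then $J/J^2$ is finitely generated as a right module. Consequently, every left perfect, right self-injective Borel ring is quasi-Frobenius.
\end{theorem}

\textit{Proof}.
The second statement follows from the first by Theorem~\ref{known}. Suppose the first is false. The basic ring $eRe=\{x:exe=x\}$ is Borel, so we may take $R$ basic and apply Lemma~\ref{key}.

\medskip
\textit{Part I: $\kappa$ is countable}. The right ideal $S$ is generated by the $s_j$. So $S$ is analytic, $J=\ell(S)$ is Borel, and $J^2$ is analytic. By Lemma~\ref{factors}, an ideal $I$ between $J^2$ and $J$, or between $S$ and $T$, is generated as an ideal by $J^2$ or $S$ together with finitely many elements. Hence $I$ is analytic, and for the same reason so is $\ell(I)$. For each $n\geq0$, the relation
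\[
x\in I+x_1R+\cdots+x_nR
\]
is thus analytic. By Theorem~\ref{known}, it is equivalent to
\[
\forall y\in\ell(I)\quad(yx_1=\cdots=yx_n=0\ \Rightarrow\ yx=0),
\]
which is coanalytic. So it is Borel, by Souslin's Theorem. The case $n=0$ shows that these ideals are themselves Borel. Therefore Lemma~\ref{dichotomy} applies to every composition factor $I'/I$ of $\MM$. Since $\kappa<|B|\leq2^{\aleph_0}$, we get $\kappa=\aleph_0$.

\medskip
\textit{Part II: matrix coefficients are analytic}. Call a map $D_i\to D_j$ \textit{analytic} if the inverse image of its graph in $e_iRe_i\times e_jRe_j$ is an analytic set. Sums and composites of analytic maps are analytic. By (\ref{nu}), so are $\nu$ and $\nu^{-1}$. We claim that for fixed $v\in Z$ and $w\in Y$, the map
\begin{equation}\label{coefficient}
B\to A,\qquad b\mapsto v(bw)
\end{equation}
is analytic.

First let $Y=I'/I$ be a composition factor, with $Y=e_iYe_j$. By injectivity there is $y\in R$ such that $yx=s_jv(x+I)$ for all $x\in I'$. If $x$ represents $w$, then the equation $v(bw)=a$ becomes $ybx=s_ja$ on representatives. This is a Borel condition. If $Y$ is a tensor product of two factors, then (\ref{pairing}) writes (\ref{coefficient}) as a finite sum of composites of maps of this kind and of $\nu^{\pm1}$. This proves the claim.

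\medskip
\textit{Part III: the category argument}. Choose $z_n\in H_n\setminus Z_n$ for each $n$. For $\xi\in\{0,1\}^\NN$, the series $z_\xi=\sum_n\xi_nz_n$ converges in $Z$. The sets
\[
E_m:=\{\xi:z_\xi\in Z_m\}
\]
cover $\{0,1\}^\NN$. Moreover, $\xi\in E_m$ iff there exist $b_1,\dots,b_m\in B$ such that
\[
\sum_{s=1}^m v_s(b_sw_t)=\sum_{n<t}\xi_nz_n(w_t)\qquad(\forall t).
\]
For each $t$, the right side is a locally constant function of $\xi$. So by Part II, $E_m$ is analytic, and hence has the Baire property \cite[21.6]{kechris}.

Some $E_m$ is nonmeager. It is therefore comeager in a cylinder obtained by fixing the first $q$ coordinates, for some $q$. Take $n>\max(m,q)$. Changing the $n$-th coordinate is a homeomorphism of this cylinder, so $E_m$ contains two sequences that differ only in that coordinate. Subtracting the corresponding sums gives $z_n\in Z_m\subseteq Z_n$, contrary to the choice of $z_n$.
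\qed

\section{Idempotents and commutators}\label{idem}

Without the Borel hypothesis, the sets $E_m$ need not have the Baire property. We can still play the completeness of $Z$ against its countable dimension by using the operators $z\mapsto\sum a_izb_i$, which respect both.

Let $R$ be an algebra over a commutative ring $k$; one can always take $k=\mathbb Z$. We will assume that the ideals of $R$ are countably generated as right ideals. For a semiprimary ring it is enough to assume this of $J$, because then every $J^m/J^{m+1}$ has countable length. An idempotent is \textit{full} if the two-sided ideal it generates is the whole ring. We write $[b,B]=\{bx-xb:x\in B\}$.

\begin{theorem}\label{algebraic}
Let $R$ be a right PF ring whose ideals are countably generated as right ideals, and suppose $J/J^2$ is not finitely generated as a right module. Then $R$ has residue division rings $A$ and $B$ such that $\Gamma:=A\otimes_kB\op$ is nonzero and:
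\begin{description}
\item[1.] No matrix ring over $\Gamma$ contains an infinite orthogonal family of full idempotents.
\item[2.] $B=[b_1,B]+\cdots+[b_q,B]$ for finitely many $b_1,\dots,b_q\in B$.
\end{description}
\end{theorem}

Take $A,B,Y,Z$ from Lemma~\ref{key}. Here $\kappa=\aleph_0$, and $A$ and $B$ are uncountable. The ring $\Gamma$ acts on $Z$ by $(a\otimes b)z=azb$. Call a subset of $Z$ \textit{bounded} if it lies in some $Z_n$. Each element of $\Gamma$ acts continuously and takes bounded sets to bounded sets. Hence
\[
\n:=\{\gamma\in\Gamma:\gamma H_n\mbox{ is bounded for some }n\}
\]
is a two-sided ideal. By Lemma~\ref{key}, $1\notin\n$.

\medskip
\textit{Proof of Theorem~\ref{algebraic}, Part 1}.
Let $\epsilon_1,\epsilon_2,\dots$ be orthogonal full idempotents in $\mathbb M_m(\Gamma)$, acting on $Z^m$. Each has an entry outside $\n$. So the image under $\epsilon_n$ of any open subgroup of $Z^m$ has infinite-dimensional span, whereas $\epsilon_nZ_n^m$ has finite-dimensional span. We can therefore choose $z_n\in\epsilon_nZ^m\cap H_n^m$ with $z_n\notin\epsilon_nZ_n^m$. The sum $z=\sum z_n$ converges and lies in some $Z_n^m$. By continuity and orthogonality, $z_n=\epsilon_nz\in\epsilon_nZ_n^m$, a contradiction.
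\qed

For Part 2 we fix a maximal ideal $\m\supseteq\n$ of $\Gamma$ and prove two lemmas.

\begin{lemma}\label{chase}
There are $p\in\Gamma\setminus\m$, an open right subspace $W\subseteq Z$, and a finite-dimensional right subspace $V\subseteq Z$ such that
\[
pW\subseteq V+p\gamma Z\qquad\mbox{whenever }\gamma\in\Gamma\mbox{ and }p\gamma\notin\m.
\]
\end{lemma}

\textit{Proof}.
We first prove this with an open subgroup $H$ in place of $W$. Suppose it is false. We choose $\gamma_n\in\Gamma$ and $z_n\in Z$ recursively, keeping $p_n:=\gamma_1\cdots\gamma_{n-1}$ outside $\m$. Empty products are $1$. At step $n$, take an open subgroup $H$ such that $\gamma_j\cdots\gamma_{n-1}H\subseteq H_n$ for $1\leq j\leq n$. Let $V_n$ be the span of $Z_n$ and the vectors $p_iz_i$ with $i<n$. By our supposition, there are $\gamma_n$ with $p_n\gamma_n\notin\m$ and $z_n\in H$ such that
\begin{equation}\label{escape}
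p_nz_n\notin V_n+p_{n+1}Z.
\end{equation}
The sum $z=\sum p_iz_i$ converges. For each $n$ we also have
\[
\sum_{i>n}p_iz_i=p_{n+1}\sum_{i>n}\gamma_{n+1}\cdots\gamma_{i-1}z_i\in p_{n+1}Z,
\]
since the $i$-th term of the second series lies in $H_i$. Choosing $n$ with $z\in Z_n$ contradicts (\ref{escape}).

By Baire's Theorem, the closure $W$ of some $Z_n$ has nonempty interior. It is a right subspace by continuity, and so it is open. As $W\subseteq Z_n+H$, it remains only to enlarge $V$ so that it contains $pZ_n$.
\qed

\begin{lemma}\label{large}
The ring $\Gamma/\m$ has uncountable dimension as a right $A$-space.
\end{lemma}

\textit{Proof}.
Suppose the dimension is countable, and let $K$ and $E$ be the centers of $A$ and $B$. Recall that in a ring containing a division ring, the tensor product of that division ring and its centralizer, taken over the center of the division ring, embeds by multiplication. Since the images of $A$ and $B\op$ in $\Gamma/\m$ commute, it follows that $[B:E]$ is countable. In particular, $E$ is uncountable.

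Take a composition series $0=Y_0\subset\cdots\subset Y_t=Y$ and put $Q_j=Y_j/Y_{j-1}$, so that $Y_{j-1}^\perp/Y_j^\perp\simeq Q_j^*$. We claim that $\ann_\Gamma(Q_j^*)\subseteq\m$ for some infinite-dimensional $Q_j$. Assume not. Suppose that $\gamma\equiv1\pmod\m$ maps an open subgroup of $Z$ into $Y_{j-1}^\perp$, as $\gamma=1$ does for $j=1$. If $Q_j$ is finite-dimensional, then by continuity $\gamma$ maps a smaller open subgroup into $Y_j^\perp$. If $Q_j$ is infinite-dimensional, we get the same result after multiplying $\gamma$ on the left by an element of $\ann_\Gamma(Q_j^*)$ congruent to $1$. After $t$ steps, an element congruent to $1$ kills an open subgroup. This contradicts $\n\subseteq\m$ and proves the claim.

Let $Q$ be such a factor. The fields $K$ and $E$ act on $Q$ by commuting bimodule endomorphisms. They generate a subfield $C$ of the division ring $\End(Q)$, and $C$ acts on $Q^*$ by transposition. Being a subquotient of $Z$, the space $Q^*$ has countable dimension over $B$, hence over $E$. So $[C:E]$ is countable. Since $E$ is uncountable, $C$ is algebraic over $E$, and thus $C$ is the image of $K\otimes_kE$ acting on $Q^*$. By the claim, $C$ embeds in the center of $\Gamma/\m$. Then $A\otimes_KC$ embeds in $\Gamma/\m$, so $[C:K]$ is countable.

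It follows that $Q^*$ has countable dimension over $K$. But $Q^*\simeq A^\NN$ as a left $A$-space, which contradicts the Erd\H{o}s--Kaplansky Theorem.
\qed

\textit{Proof of Theorem~\ref{algebraic}, Part 2}.
Make $Z^*$ a right $\Gamma$-module by $f\cdot(a\otimes b)=bfa$. For each $\gamma\in\Gamma$, fix an expression $\gamma=\sum a_i\otimes b_i$ and put $C(\gamma)=\sum[b_i,B]$. Then
\begin{equation}\label{adjoint}
f(\gamma z)=\sum f(a_iz)b_i\equiv\sum b_if(a_iz)=(f\cdot\gamma)(z)\pmod{C(\gamma)}.
\end{equation}
Take $p,W,V$ from Lemma~\ref{chase}. Since $p\notin\n$, there is $z_0\in W$ with $pz_0\notin V$. As $f$ runs over the functionals vanishing on $V$, the value $f(pz_0)$ runs over all of $B$. If $(f\cdot p)(z_0)=0$ for all these $f$, then $B=C(p)$ by (\ref{adjoint}), and we are done. So we may fix $f$ vanishing on $V$ such that $g:=f\cdot p$ is nonzero at $z_0$. Then $g(W)=B$.

There is $\gamma\in\Gamma$ with $g\cdot\gamma=0$ and $p\gamma\notin\m$. Indeed, otherwise the nonzero right ideal $p(\Gamma/\m)$ would be a quotient of $g\cdot\Gamma\subseteq Z^*$, and so would have countable dimension over $A$. The simple ring $\Gamma/\m$ is a finite sum of left multiples of this right ideal, so this would contradict Lemma~\ref{large}.

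For $z\in W$, write $pz=v+p\gamma z'$ with $v\in V$ and $z'\in Z$. Modulo $C(p)+C(\gamma)$, we have
\[
g(z)\equiv f(pz)=f(p\gamma z')\equiv g(\gamma z')\equiv(g\cdot\gamma)(z')=0.
\]
Hence $B=g(W)\subseteq C(p)+C(\gamma)$.
\qed

\section{Corollaries}

Throughout this section, $R$ is a left perfect, right self-injective ring whose ideals are countably generated as right ideals. By Theorem~\ref{known}, either $R$ is QF or the conclusions of Theorem~\ref{algebraic} hold.

A division ring is \textit{existentially closed} if every finite system of equations and inequations over it that is solvable in a larger division ring is already solvable in it \cite{cohn}. Since so many bimodules can be built over these rings, they are a natural place to look for a counterexample.

\begin{corollary}\label{ec}
If the residue division rings of $R$ are existentially closed, then $R$ is QF.
\end{corollary}

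\textit{Proof}.
Suppose not, and take $A,B$ from Theorem~\ref{algebraic} with $k=\mathbb Z$. They have the same prime field $k_0$. We use Cohn's theorem that the coproduct of two division rings over a common division subring embeds in a division ring \cite[Chapter 5]{cohn}. Applied to $A$ and $k_0(x)$, together with existential closure, it shows that $A$ has center $k_0$. The same is true of $B$, so $\Gamma=A\otimes_{k_0}B\op$ is simple.

Choose a tower $k_0=E_0\subsetneq E_1\subsetneq\cdots$ of finite separable field extensions. By Cohn's theorem and existential closure again, an embedding of $E_n$ in $A$ or $B$ extends to $E_{n+1}$. So $\Gamma$ contains the union of the rings $E_n\otimes_{k_0}E_n$. Let $\delta_n$ be the idempotent of $E_n\otimes_{k_0}E_n$ that splits the multiplication map onto $E_n$. These idempotents strictly decrease. The differences $\delta_n-\delta_{n+1}$ are therefore orthogonal and nonzero, hence full. This contradicts Theorem~\ref{algebraic}.
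\qed

We write $[D,D]$ for the additive group generated by the commutators of $D$.

\begin{corollary}\label{trace}
Suppose that each residue division ring $D$ of $R$ either satisfies $D\neq[D,D]$ or is locally finite-dimensional over its center. Then $R$ is QF.
\end{corollary}

\textit{Proof}.
We must show that $D\neq\sum[b_i,D]$ for any finitely many $b_i\in D$. This is clear in the first case. In the second, the $b_i$ lie in a division subalgebra $L$ of finite dimension over the center $E$ of $D$. The ideals of the artinian ring $L\otimes_EL\op$ correspond to those of its center, so each of its blocks has a single simple module. The module $D$ has the simple submodule $L$, and so it also has $L$ as a quotient. Composing a bimodule surjection $D\to L$ with the reduced trace of $L$ gives a nonzero additive map that kills every $[b_i,D]$.
\qed

The condition $D\neq[D,D]$ holds, for example, in every division subring of a Malcev--Neumann series ring $F((G))$ with central coefficient field $F$. There the coefficient of the identity is a trace taking $1$ to $1$.

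\begin{corollary}
If $R$ is a local algebra over a field $k$, and $R/J$ is algebraic over $k$ with center $k$, then $R$ is QF.
\end{corollary}

\textit{Proof}.
By Corollary~\ref{trace}, we may assume that $D=R/J$ is infinite-dimensional. If $E\subseteq D$ is a finite field extension of $k$, then its centralizer has center $E$ and finite index in $D$. So it is noncommutative, and by the Noether--Jacobson Theorem it contains a proper separable extension of $E$. Thus $D$ contains an infinite tower of finite separable extensions of $k$. Now argue as in Corollary~\ref{ec} with the simple ring $D\otimes_kD\op$.
\qed

Murray's criterion for symmetry of a finite-dimensional algebra over an infinite field \cite[Theorem 7]{murray} makes sense without any finiteness assumption. In our setting it forces finiteness.

\begin{corollary}
If the left socle of $R$ is isomorphic to $R/J$ as a bimodule, and $[R,R]$ contains no nonzero left ideal, then $R$ is QF.
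\end{corollary}

\textit{Proof}.
If a residue division ring satisfied $D=[D,D]$, then the corresponding simple factor of $R/J$ would consist of sums of commutators. Its image in the socle would be a nonzero ideal $I$ with $I=[R,I]\subseteq[R,R]$. So Corollary~\ref{trace} applies.
\qed

Faith's conjecture itself remains open. We do not know whether Theorem~\ref{algebraic} holds without countable generation. Even with that assumption, we cannot exclude division rings $A$ and $B$ that satisfy both of its conclusions. By Theorem~\ref{borel}, a left perfect counterexample built from such division rings would admit no Borel structure compatible with its operations.

\begin{thebibliography}{99}

\bibitem{any} P.\ Ara, W.\ K.\ Nicholson, M.\ F.\ Yousif, A look at the Faith conjecture, Glasgow Math. J. 42 (2000) 391--404.

\bibitem{chase} S.\ U.\ Chase, Direct products of modules, Trans. Amer. Math. Soc. 97 (1960) 457--473.

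\bibitem{cohn} P.\ M.\ Cohn, Skew Fields: Theory of General Division Rings, Cambridge University Press, Cambridge, 1995.

\bibitem{fh} C.\ Faith, D.\ V.\ Huynh, When self-injective rings are QF: a report on a problem, J. Algebra Appl. 1 (2002) 75--105.

\bibitem{gao} S.\ Gao, Invariant Descriptive Set Theory, CRC Press, Boca Raton, 2009.

\bibitem{hkl} L.\ A.\ Harrington, A.\ S.\ Kechris, A.\ Louveau, A Glimm--Effros dichotomy for Borel equivalence relations, J. Amer. Math. Soc. 3 (1990) 903--928.

\bibitem{hs} D.\ Herbera, A.\ Shamsuddin, On self-injective perfect rings, Canad. Math. Bull. 39 (1996) 55--58.

\bibitem{iovanov} M.\ C.\ Iovanov, On semi-primary self-injective rings and Faith's quasi-Frobenius conjecture, Proc. Edinburgh Math. Soc. 58 (2015) 219--229.

\bibitem{jacobson} N.\ Jacobson, Lectures in Abstract Algebra, Vol.\ II: Linear Algebra, Van Nostrand, New York, 1953.

\bibitem{kechris} A.\ S.\ Kechris, Classical Descriptive Set Theory, Grad. Texts in Math., Vol.\ 156, Springer-Verlag, New York, 1995.

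\bibitem{koike} K.\ Koike, On self-injective semiprimary rings, Comm. Algebra 28 (2000) 4303--4319.

\bibitem{miller} B.\ D.\ Miller, The graph-theoretic approach to descriptive set theory, Bull. Symbolic Logic 18 (2012) 554--575.

\bibitem{murray} W.\ Murray, Nakayama automorphisms of Frobenius algebras, J. Algebra 269 (2003) 599--609.

\bibitem{ny} W.\ K.\ Nicholson, M.\ F.\ Yousif, Quasi-Frobenius Rings, Cambridge University Press, Cambridge, 2003.

\bibitem{osofsky} B.\ L.\ Osofsky, A generalization of quasi-Frobenius rings, J. Algebra 4 (1966) 373--387.

\bibitem{pd} S.\ Peng, G.\ Dai, Finite comparison and countable injective hulls, arXiv:2610.32544 (2026).

\end{thebibliography}
\end{document}
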